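\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}_c}
\newcommand{\Opt}{\operatorname{Opt}_c(P,Q)}
\newcommand{\Optz}{\operatorname{Opt}_c^0(P,Q)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}

\title{A Finite-Dimensional Proof of the Central Limit Theorems\\
for Semidiscrete Transport Costs}
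\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Central Limit Theorem of del Barrio,
Gonz\'alez-Sanz and Loubes for the empirical transport cost $\Tc(P_n,Q_m)$,
where $P$ has $N$ atoms, $Q$ is general and the dual solution need not be
unique. We label the sample from $Q$ by means of an optimal plan. A deterministic
inequality then shows that the empirical cost is, up to a negligible error, a
fixed piecewise linear function of finitely many sample means. The only limit
theorems needed are the law of large numbers for $N^2$ events and the Central
Limit Theorem in $\R^{N+1}$. Empirical processes, Hadamard derivatives and the
functional delta-method play no part.
\end{abstract}

\section{Introduction}

When optimal transport is used to compare two distributions, these are usually
known only through samples. Tests and confidence intervals then depend on the
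limit law of the empirical transport cost. This paper deals with the semidiscrete
problem, in which one of the distributions has finite support. There the cost can
be estimated at the parametric rate, whatever the dimension of the other
distribution.

Let $\mathcal X$ and $\mathcal Y$ be Polish spaces and let
$c:\mathcal X\times\mathcal Y\to[0,\infty)$ be measurable. For Borel
probabilities $P\in\mathcal P(\mathcal X)$ and $Q\in\mathcal P(\mathcal Y)$, the
transport cost is
\[
 \Tc(P,Q):=\inf_{\pi\in\Pi(P,Q)}\int c\,d\pi ,
\]
where $\Pi(P,Q)$ is the set of plans, that is, of joint laws with marginals $P$
and $Q$. Throughout, $P_n$ and $Q_m$ are the empirical measures of two
independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$.

In Euclidean spaces, \cite{BL,BGLgeneral} obtain Gaussian limits from the
Efron--Stein inequality, with unique potentials and with the empirical cost
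centered at its expectation. Limits centered at $\Tc(P,Q)$ were found in
\cite{SM} for finite spaces and in \cite{TSM} for countable ones. They are suprema
of Gaussian processes over the set of dual solutions. Del Barrio, Gonz\'alez-Sanz
and Loubes \cite[Theorem~2.4]{BGL} proved that the same holds for finitely
supported $P$ and general $Q$. This is the theorem proved again here.

The argument of \cite{BGL} bounds the bracketing numbers of the class of dual
functions, deduces that this class is Donsker, and checks the continuity of the
paths of the limit process. It then combines the directional Hadamard derivative
of the supremum \cite{CCR} with the functional delta-method, and finally removes a
truncation of the potentials. The independent work \cite{HKMS} also rests on a
Donsker property and the functional delta-method; see \cite{survey} for a review.
Alternatively, after restricting the potentials to a compact set, one can appeal
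to Shapiro's theory of optimal values of stochastic programs \cite{Shapiro}. This
moves the work into a Central Limit Theorem in a space of functions, which is
still the input of the recent treatment \cite{NWG}. When $Q$ is sampled, all the
proofs known to us control the fluctuations of the dual objective at the scale
$m^{-1/2}$, uniformly in the potential.

We show that no such control is needed. Give each $Y_k$ a label
$I_k\in\{1,\dots,N\}$, the index of the atom $\bx_{I_k}$ of $P$ to which a fixed
optimal plan sends it. The empirical dual objective then equals an affine function
of the potential minus a nonnegative slack. The slack vanishes at all the
population dual solutions simultaneously. Elsewhere a crude lower bound suffices,
and it is obtained by counting the observations in $N^2$ fixed sets. The outcome
is the expansion
\begin{equation}\label{expansion}
 \Tc(P_n,Q_m)=\frac1m\sum_{k=1}^m c(\bx_{I_k},Y_k)
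 +\max_{\bz\in\Optz}\langle\bz,\bp_n-\br_m\rangle
 +o_{\mathbb P}\big(n^{-1/2}+m^{-1/2}\big).
\end{equation}
Here $\bp_n$ is the vector of weights of $P_n$, $\br_m$ is the vector of label
frequencies, and $\Optz$ is the set of normalized dual solutions. The classical
Central Limit Theorem does the rest.

Several ingredients have precedents. Samples are transported by the population
optimal map in \cite{DGS}, in order to obtain rates for estimated maps. Splitting
a convex criterion into a linear term and a nonnegative remainder is standard in
$M$-estimation around a unique minimizer \cite{Niemiro}. In the semidiscrete
problem with a smooth log-concave density, \cite{Jeon} linearizes the two-sample
dual weights around the unique population solution. The description of the dual
solutions by inequalities on differences is complementary slackness; see
\cite{Ford} and its references for general versions. Lemma~\ref{rounding} is an
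explicit case of Hoffman's error bound \cite{Hoffman}, proved with the familiar
chain construction of \cite{Rockafellar}, and we use it as in the exact penalty
method. Our contribution is the inequality of Lemma~\ref{key} and its use to
reduce the whole theorem, non-uniqueness included, to finite dimension.

Section~\ref{sec:clt} states and proves the theorem, and Section~\ref{sec:gauss}
treats the case of a Gaussian limit. The Appendix proves the classical duality
lemma, so that none of the works above is used in the proofs.

\section{Central Limit Theorems for the semidiscrete cost}\label{sec:clt}

\subsection{The dual program and its slack}

Fix distinct points $\bx_1,\dots,\bx_N\in\mathcal X$ and let
$P=\sum_{i=1}^Np_i\delta_{\bx_i}$, with all $p_i>0$. We write
$\bp=(p_1,\dots,p_N)$ and $c_i(\by)=c(\bx_i,\by)$. We identify $\bx_i$ with its
label $i$, so that a plan is a law on $\{1,\dots,N\}\times\mathcal Y$. The
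standing assumption on $Q$ is
\begin{equation}\label{first}
 \int c_i\,dQ<\infty,\qquad i=1,\dots,N.
\end{equation}
For $\bz\in\R^N$ put
\[
 f_\bz(\by):=\min_{j}\{c_j(\by)-z_j\},\qquad
 g_c(P,Q,\bz):=\langle\bz,\bp\rangle+\int f_\bz\,dQ ,
\]
and define the \emph{slack} of $\bz$ by
\begin{equation}\label{slack}
 \rho_\bz(i,\by):=c_i(\by)-z_i-f_\bz(\by)
 =\max_j\big\{z_j-z_i-\big(c_j(\by)-c_i(\by)\big)\big\}\ \ge 0 .
\end{equation}
Let $P'=\sum_ip_i'\delta_{\bx_i}$ be any probability on the same points. Let
$\pi'$ be any law on $\{1,\dots,N\}\times\mathcal Y$ whose second marginal $Q'$
satisfies \eqref{first}, and call $\br\in\R^N$ its first marginal. Integrating
\eqref{slack} with respect to $\pi'$ gives
\begin{equation}\label{identity}
 g_c(P',Q',\bz)=\int c\,d\pi'+\langle\bz,\bp'-\br\rangle-\int\rho_\bz\,d\pi' .
\end{equation}
We use Kantorovich duality in the following form, proved in the Appendix.

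\begin{Lemma}\label{duality}
If all $p_i>0$ and \eqref{first} holds, then an optimal plan exists and
\[
 \Tc(P,Q)=\max_{\bz\in\R^N}g_c(P,Q,\bz).
\]
\end{Lemma}

The set of maximizers is denoted by $\Opt$. It is invariant under the addition of
a common constant to all coordinates, and we set
$\Optz:=\{\bz\in\Opt:z_1=0\}$.

\subsection{Main result: one-sample and two-sample limits}

Let $\bU$ be a centered Gaussian vector in $\R^N$ with covariance matrix
$\operatorname{diag}(\bp)-\bp\bp^{\top}$. When
\begin{equation}\label{second}
 \int c_i^2\,dQ<\infty,\qquad i=1,\dots,N,
\end{equation}
let $\mathbb G_Q^c$ be a centered Gaussian process, independent of $\bU$, with
covariance
\begin{equation}\label{cov}
 (\bz,\bs)\longmapsto\int f_\bz f_\bs\,dQ-\int f_\bz\,dQ\int f_\bs\,dQ .
\end{equation}
As usual, suprema refer to a version with continuous paths on $\Optz$. The proof
exhibits such a version.

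\begin{Theorem}[del Barrio, Gonz\'alez-Sanz and Loubes]\label{main}
Let $P$ be as above, let $c$ be nonnegative and measurable, and let
$Q\in\mathcal P(\mathcal Y)$ satisfy \eqref{first}.
\begin{itemize}
\item \textbf{(Sampling $P$)} As $n\to\infty$,
\[
 \sqrt n\,\big(\Tc(P_n,Q)-\Tc(P,Q)\big)\wto\sup_{\bz\in\Optz}\langle\bz,\bU\rangle .
\]
\item \textbf{(Sampling $Q$)} Under \eqref{second}, as $m\to\infty$,
\[
 \sqrt m\,\big(\Tc(P,Q_m)-\Tc(P,Q)\big)\wto\sup_{\bz\in\Optz}\mathbb G_Q^c(\bz).
\]
\item \textbf{(Sampling both)} Under \eqref{second}, as $n,m\to\infty$ with
$\frac m{n+m}\to\lambda\in(0,1)$,
\[
 \sqrt{\frac{nm}{n+m}}\,\big(\Tc(P_n,Q_m)-\Tc(P,Q)\big)\wto
 \sup_{\bz\in\Optz}\Big(\sqrt\lambda\,\langle\bz,\bU\rangle
 +\sqrt{1-\lambda}\,\mathbb G_Q^c(\bz)\Big).
\]
\end{itemize}
\end{Theorem}

\subsection{Proof of Theorem~\ref{main}}

We describe the dual solutions by finitely many inequalities, deduce a
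deterministic bound on the cost, and apply this bound to the labelled sample.

Fix an optimal plan $\pi\in\Pi(P,Q)$ and let $(I,Y)\sim\pi$. The lowest price at
which mass can be moved from label $i$ to label $j$ is
\[
 a_{ij}:=\text{the essential infimum of }c_j(Y)-c_i(Y)\text{ on the event }\{I=i\}.
\]
By \eqref{identity}, $g_c(P,Q,\bz)=\Tc(P,Q)-\int\rho_\bz\,d\pi$. So $\bz$ is
optimal exactly when $\rho_\bz(I,Y)=0$ almost surely, which by \eqref{slack} means
that
\begin{equation}\label{polytope}
 \Opt=\{\bz\in\R^N:\ z_j-z_i\le a_{ij}\ \text{ for all }i,j\}.
\end{equation}
Since this set is nonempty and all $p_i>0$, the $a_{ij}$ are finite. Hence $\Optz$
is a compact polytope, and
\[
 M(\bh):=\max_{\bz\in\Optz}\langle\bz,\bh\rangle
\]
is a continuous, positively homogeneous function on $\R^N$. Let
$t(\bz):=\max_{i,j}(z_j-z_i-a_{ij})$ be the largest violation of the inequalities
in \eqref{polytope}. It is nonnegative because $a_{ii}=0$.

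\begin{Lemma}\label{rounding}
For every $\bz\in\R^N$ there is $\bs\in\Opt$ with $\max_j|z_j-s_j|\le N\,t(\bz)$.
\end{Lemma}

\begin{proof}
Let $s_j$ be the infimum of $z_{i_0}+a_{i_0i_1}+\dots+a_{i_{k-1}i_k}$ over all
chains $i_0,\dots,i_k$ with $k\ge0$ and $i_k=j$. As the system \eqref{polytope}
has a solution, the sum of the $a$'s around any cycle is nonnegative. The infimum
is therefore attained by a chain with $k<N$. Appending $j$ to a chain ending at
$i$ shows that $s_j\le s_i+a_{ij}$, so $\bs\in\Opt$. The chain with $k=0$ gives
$s_j\le z_j$. Summing $z_{i_l}-z_{i_{l-1}}\le a_{i_{l-1}i_l}+t(\bz)$ along the
minimizing chain gives $z_j\le s_j+Nt(\bz)$.
\end{proof}

For $\varepsilon>0$ consider the sets
\begin{align*}
 \Gamma&:=\{(i,\by):\ c_j(\by)-c_i(\by)\ge a_{ij}\text{ for all }j\},\\
 B_{ij}^\varepsilon&:=\{i\}\times\{\by:\ c_j(\by)-c_i(\by)\le a_{ij}+\varepsilon\}.
\end{align*}
The definition of $a_{ij}$ says precisely that
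\begin{equation}\label{masses}
 \pi(\Gamma)=1\qquad\text{and}\qquad
 \pi(B_{ij}^\varepsilon)>0\quad\text{for all }i,j\text{ and }\varepsilon>0 .
\end{equation}

\begin{Lemma}\label{key}
Let $P'$, $\pi'$, $Q'$ and $\br$ be as in \eqref{identity}, with
$\pi'(\Gamma)=1$, and put $\bh:=\bp'-\br$. If
\begin{equation}\label{enough}
 \pi'(B_{ij}^\varepsilon)>N\|\bh\|_1\qquad\text{for all }i,j,
\end{equation}
then
\begin{equation}\label{sandwich}
 0\ \le\ \Tc(P',Q')-\int c\,d\pi'-M(\bh)\ \le\ N\varepsilon\|\bh\|_1 .
\end{equation}
\end{Lemma}

\begin{proof}
Since $r_i=\pi'(B_{ii}^\varepsilon)>|h_i|$, all the $p_i'$ are positive.
Lemma~\ref{duality} and \eqref{identity} thus give
\[
 \Tc(P',Q')-\int c\,d\pi'
 =\max_{\bz\in\R^N}\Big\{\langle\bz,\bh\rangle-\int\rho_\bz\,d\pi'\Big\}.
\]
If $\bz\in\Optz$, then $\rho_\bz=0$ on $\Gamma$, by \eqref{slack} and
\eqref{polytope}. This proves the lower bound.

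Now let $\bz$ be arbitrary, put $t=t(\bz)$, and take $\bs$ from
Lemma~\ref{rounding}. As $\sum_ih_i=0$, we have $\langle\bs,\bh\rangle\le M(\bh)$,
and so
\[
 \langle\bz,\bh\rangle\le M(\bh)+Nt\,\|\bh\|_1 .
\]
Choose $i,j$ with $z_j-z_i-a_{ij}=t$. By \eqref{slack}, $\rho_\bz\ge t-\varepsilon$
on $B_{ij}^\varepsilon$ and $\rho_\bz\ge0$ everywhere. Hence
\[
 \int\rho_\bz\,d\pi'\ge(t-\varepsilon)_+\,\pi'(B_{ij}^\varepsilon)
 \ge N(t-\varepsilon)\|\bh\|_1 .
\]
On subtracting the last two displays $t$ cancels, and the upper bound follows.
\end{proof}

We turn to the samples. The theorem concerns only laws, so we may assume that the
$Y_k$ are the second coordinates of i.i.d.\ pairs $(I_k,Y_k)\sim\pi$, independent
of the $X_k$. The empirical measure $\pi_m$ of the first $m$ pairs has marginals
$\br_m$ and $Q_m$, and $\pi_m(\Gamma)=1$ almost surely. In the three cases of the
theorem take, respectively,
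\[
 (P',\pi',\tau)=(P_n,\pi,\sqrt n),\qquad(P,\pi_m,\sqrt m),\qquad
 \Big(P_n,\pi_m,\sqrt{\tfrac{nm}{n+m}}\Big),
\]
and set $\lambda=1$ in the first case and $\lambda=0$ in the second.

The vector $(\int c\,d\pi_m,\br_m)$ is the mean of $m$ independent copies of
$(c_I(Y),\mathbf e_I)$, where $\mathbf e_1,\dots,\mathbf e_N$ is the canonical
basis of $\R^N$. Its expectation is $(\Tc(P,Q),\bp)$. Under \eqref{second}, let
$(\xi,\bW)$ be a centered Gaussian vector, independent of $\bU$, with the
covariance of $(c_I(Y),\mathbf e_I)$. The multivariate Central Limit Theorem,
applied to each of the two independent samples, gives
\begin{equation}\label{clt}
 \tau\Big(\int c\,d\pi'-\Tc(P,Q),\ \bh\Big)\wto
 \Big(\sqrt{1-\lambda}\,\xi,\ \sqrt\lambda\,\bU-\sqrt{1-\lambda}\,\bW\Big).
\end{equation}
In the first case this reads $(0,\sqrt n(\bp_n-\bp))\wto(0,\bU)$. There
\eqref{second} is not needed, and the terms in $\xi$ and $\bW$ are absent.

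Fix $\varepsilon>0$. In probability, $\bh\to0$ by \eqref{clt}, and
$\pi'(B_{ij}^\varepsilon)\to\pi(B_{ij}^\varepsilon)>0$ by the law of large numbers
and \eqref{masses}. So \eqref{enough} holds with probability tending to one. If
$D$ denotes the middle term of \eqref{sandwich}, it follows that for every
$\eta>0$
\[
 \limsup\mathbb P(\tau|D|>\eta)\le
 \limsup\mathbb P\big(\|\tau\bh\|_1>\eta/(N\varepsilon)\big).
\]
Since $\tau\bh$ is tight, letting $\varepsilon\downarrow0$ shows that $\tau D\to0$
in probability. By \eqref{clt} and the continuity of $M$,
\begin{align*}
 \tau\big(\Tc(P',Q')-\Tc(P,Q)\big)
 &=\tau\Big(\int c\,d\pi'-\Tc(P,Q)\Big)+M(\tau\bh)+\tau D\\
 &\wto\max_{\bz\in\Optz}\Big(\sqrt\lambda\,\langle\bz,\bU\rangle
   +\sqrt{1-\lambda}\,\big(\xi-\langle\bz,\bW\rangle\big)\Big).
\end{align*}
Finally, for $\bz\in\Optz$ the relation $\rho_\bz(I,Y)=0$ reads
\begin{equation}\label{affine}
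 f_\bz(Y)=c_I(Y)-\langle\bz,\mathbf e_I\rangle\qquad\text{almost surely}.
\end{equation}
Thus the continuous centered Gaussian process
$\bz\mapsto\xi-\langle\bz,\bW\rangle$ has covariance \eqref{cov} on $\Optz$. It is
a version of $\mathbb G_Q^c$ on that set and is independent of $\bU$. This proves
all three limits. \qed

\begin{Remark}
The bound on $D$ involves only the frequencies $\bp_n$ and $\br_m$, so the
expansion \eqref{expansion} holds under \eqref{first} alone. Assumption
\eqref{second} served only to ensure that $c_I(Y)$ is square integrable. On
$\Gamma$ we have $c_i\le\min_jc_j+\max_{k,l}|a_{kl}|$, so it can be weakened to
$\int\min_jc_j^2\,dQ<\infty$. The two-sample proof also allows
$\lambda\in\{0,1\}$. In every case the limit is the maximum of finitely many
jointly Gaussian variables, one for each vertex of $\Optz$.
\end{Remark}

\section{Gaussian limit for the transport cost}\label{sec:gauss}

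The limits above are Gaussian when $\Optz$ is a single point. In
\cite[Theorem~3.2]{BGL} this is obtained for a class of strictly convex costs on
$\R^d$ and for $Q$ with a density and a connected support with negligible
boundary. It is known that semidiscrete uniqueness needs less, see \cite{SHM}.
Identity \eqref{affine} gives a short way to see this.

\begin{Corollary}
In Theorem~\ref{main}, assume also that $c_1,\dots,c_N$ are continuous and that the
support of $Q$ is connected. Then $\Optz$ has a single element $\bz$, and the three
limits are centered Gaussian with variance
\[
 \lambda\operatorname{Var}(z_I)+(1-\lambda)\operatorname{Var}\big(f_\bz(Y)\big).
\]
Here $\lambda=1$ in the first case, where the second term is omitted, and
$\lambda=0$ in the second case.
\end{Corollary}

\begin{proof}
Let $\bz,\bs\in\Optz$. By \eqref{affine}, $f_\bz(Y)-f_\bs(Y)=s_I-z_I$ almost
surely. The continuous function $f_\bz-f_\bs$ therefore maps the support of $Q$
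into a finite set, and by connectedness it is constant there. Every label has
positive probability, so $s_i-z_i$ does not depend on $i$. As $s_1=z_1$, we get
$\bs=\bz$. The variance is read off from Theorem~\ref{main}.
\end{proof}

\section{Appendix}

\subsection{Proof of the duality lemma}

The argument is the standard first-order condition for the dual program. It
requires no continuity of the cost.

\begin{proof}[Proof of Lemma~\ref{duality}]
Write $g=g_c(P,Q,\cdot)$. By \eqref{identity},
\begin{equation}\label{weak}
 \int c\,d\pi-g(\bz)=\int\rho_\bz\,d\pi\ge0
 \qquad\text{for all }\pi\in\Pi(P,Q),\ \bz\in\R^N .
\end{equation}
It suffices to find $\pi$ and $\bz$ for which equality holds.

The function $g$ is continuous, since $|f_\bz-f_\bs|\le\max_i|z_i-s_i|$, and it is
unchanged when a constant is added to all coordinates. On the closed set
$\{\max_iz_i=0\}$ we have $g(\bz)\le\langle\bz,\bp\rangle+\sum_i\int c_i\,dQ$,
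which tends to $-\infty$ as $|\bz|\to\infty$. So $g$ has a maximizer $\bz$ in
$\R^N$.

Let $A(\by)$ be the set of indices that attain the minimum in $f_\bz(\by)$. For
nonempty $A\subset\{1,\dots,N\}$ put $q_A=Q(\{\by:A(\by)=A\})$. For every
$\bv\in\R^N$, bounded convergence gives
\[
 0\ge\lim_{\delta\downarrow0}\frac{g(\bz+\delta\bv)-g(\bz)}{\delta}
 =\langle\bv,\bp\rangle-\sum_Aq_A\max_{i\in A}v_i .
\]
The last sum is the maximum of $\langle\bv,\cdot\rangle$ over the compact convex
set of vectors $\sum_Aq_A\mathbf w^A$, where each $\mathbf w^A$ is a probability
vector supported on $A$. No hyperplane strictly separates $\bp$ from this set, so
$\bp=\sum_Aq_A\mathbf w^A$ for some choice of the $\mathbf w^A$. Draw $Y\sim Q$ and,
given $Y$, draw $I$ from $\mathbf w^{A(Y)}$. The law $\pi$ of $(I,Y)$ belongs to
$\Pi(P,Q)$, and $\rho_\bz(I,Y)=0$ almost surely because $I\in A(Y)$. Hence equality
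holds in \eqref{weak}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCR} J.~C\'arcamo, A.~Cuevas and L.-A.~Rodr\'iguez.
Directional differentiability for supremum-type functionals: statistical
applications. \emph{Bernoulli}, 26:2143--2175, 2020.

\bibitem{DGS} N.~Deb, P.~Ghosal and B.~Sen.
Rates of estimation of optimal transport maps using plug-in estimators via
barycentric projections. \emph{Advances in Neural Information Processing Systems},
34, 2021.

\bibitem{BGLgeneral} E.~del Barrio, A.~Gonz\'alez-Sanz and J.-M.~Loubes.
Central limit theorems for general transportation costs. arXiv:2102.06379, 2021.

\bibitem{BGL} E.~del Barrio, A.~Gonz\'alez-Sanz and J.-M.~Loubes.
Central limit theorems for semi-discrete Wasserstein distances.
\emph{Bernoulli}, 30:554--580, 2024. Theorem numbers refer to arXiv:2202.06380,
February 2022.

\bibitem{survey} E.~del Barrio, A.~Gonz\'alez-Sanz, J.-M.~Loubes and
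D.~Rodr\'iguez-V\'itores. Distributional limit theory for optimal transport.
arXiv:2505.19104, 2025.

\bibitem{BL} E.~del Barrio and J.-M.~Loubes.
Central limit theorems for empirical transportation cost in general dimension.
\emph{Ann. Probab.}, 47:926--951, 2019.

\bibitem{Ford} W.~Ford.
Quantitative uniqueness of Kantorovich potentials. arXiv:2603.29595, 2026.

\bibitem{Hoffman} A.~J.~Hoffman.
On approximate solutions of systems of linear inequalities.
\emph{J. Res. Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem{HKMS} S.~Hundrieser, M.~Klatt, A.~Munk and T.~Staudt.
A unifying approach to distributional limits for empirical optimal transport.
\emph{Bernoulli}, 30:2846--2877, 2024.

\bibitem{Jeon} J.~Jeon.
Sharp error asymptotics for expected batch optimal transport plans: the
semidiscrete case. arXiv:2612.01230, 2026.

\bibitem{NWG} H.~D.~Nguyen, J.~Westerhout and X.~Guo.
On rates of convergence for sample average approximations without smoothness.
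arXiv:2604.25153, 2026.

\bibitem{Niemiro} W.~Niemiro.
Asymptotics for $M$-estimators defined by convex minimization.
\emph{Ann. Statist.}, 20:1514--1533, 1992.

\bibitem{Rockafellar} R.~T.~Rockafellar.
Characterization of the subdifferentials of convex functions.
\emph{Pacific J. Math.}, 17:497--510, 1966.

\bibitem{Shapiro} A.~Shapiro.
Asymptotic analysis of stochastic programs.
\emph{Ann. Oper. Res.}, 30:169--186, 1991.

\bibitem{SM} M.~Sommerfeld and A.~Munk.
Inference for empirical Wasserstein distances on finite spaces.
\emph{J. R. Stat. Soc. Ser. B}, 80:219--238, 2018.

\bibitem{SHM} T.~Staudt, S.~Hundrieser and A.~Munk.
On the uniqueness of Kantorovich potentials. arXiv:2201.08316, 2022.

\bibitem{TSM} C.~Tameling, M.~Sommerfeld and A.~Munk.
Empirical optimal transport on countable metric spaces: distributional limits and
statistical applications. \emph{Ann. Appl. Probab.}, 29:2744--2781, 2019.

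\end{thebibliography}

\end{document}
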